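\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}
\title{Khintchine's theorem on planar curves with prime denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(x,f(x))$ be a smooth non-degenerate planar curve and let $\psi$ be non-increasing. We prove that $\max\{\|px\|,\|pf(x)\|\}<\psi(p)$ has infinitely many prime solutions for almost no or for almost all $x$, according as $\sum_p\psi(p)^2$ converges or diverges. Baier and Ghosh asked for Khintchine type theorems with prime restrictions on manifolds, and this result settles the case of planar curves and prime denominators. The proof combines a count of rational points near the curve, valid for almost every individual denominator, with a sieve bound for overlaps based on L.~Yang's effective equidistribution theorem. On the curves $(x,x^\tau)$ we also restrict the numerators. We reach the optimal exponent $1/2$ when one numerator is prime, and raise the exponent $3/16$ of Harman and Jones to $3/10$ when both are.
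\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\psi:\mathbb N\to[0,\infty)$ be non-increasing, and write $\|\cdot\|$ for the distance to the nearest integer. By Khintchine's theorem, the inequality
\begin{equation}\label{khin}
\max\{\|qx\|,\|qy\|\}<\psi(q)
\end{equation}
has infinitely many solutions $q$ for almost no or for almost all $(x,y)\in\R^2$, according as $\sum\psi(q)^2$ converges or diverges. This theorem has been refined in two directions. The first restricts the fractions. Gallagher \cite{gal} removed the monotonicity assumption, so that $q$ may be confined to the primes, and Harman \cite{har} and Jones \cite{jones} treated prime numerators as well. The second restricts the point $(x,y)$ to a curve $y=f(x)$ which is \emph{non-degenerate}, meaning that $f''\neq0$ almost everywhere. Schmidt \cite{sch} showed that the critical exponent on such a curve is still $1/2$. The exact criterion is due to Beresnevich, Dickinson and Velani \cite{bdv} for divergence, and to Vaughan and Velani \cite{vv} for convergence. See \cite{ber,by} for manifolds in higher dimension.

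Much less is known when both restrictions are imposed. The divergence theorem of \cite{bdv} needs monotonicity, and so says nothing about functions supported on the primes. Harman and Jones \cite{hj} (see also \cite[Theorem 1.1]{bg}) proved that for $\tau>1$, $\theta<3/16$ and almost all $x>0$ there are infinitely many triples of primes $p,r,s$ with
\begin{equation}\label{HJ}
0<px-r<p^{-\theta},\qquad 0<px^\tau-s<p^{-\theta}.
\end{equation}
Baier and Ghosh \cite{bg} obtained every exponent below $1/5$ on lines of irrational slope, with $p,r$ prime and $s$ an integer; see also \cite{bg2}. At the end of \cite{bg} they raise the problem of proving Khintchine type theorems with restrictions on manifolds, which they spell out for lines. They also suggest studying \eqref{HJ} with $s$ unrestricted.

Our main result gives the exact criterion for prime denominators on every smooth non-degenerate planar curve. Throughout, $p$ denotes a prime and $\lambda$ is Lebesgue measure.

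\begin{thm}\label{main}
Let $f$ be a $C^\infty$ function on an open interval $I_0$, with $f''\ne0$ almost everywhere. Let $\psi:\mathbb N\to[0,\infty)$ be non-increasing. The set of $x\in I_0$ for which
$$
\max\{\|px\|,\|pf(x)\|\}<\psi(p)\qquad\text{for infinitely many primes $p$}
$$
has measure zero if $\sum_p\psi(p)^2<\infty$, and full measure if $\sum_p\psi(p)^2=\infty$. In the second case, for almost all $x\in I_0$ there are even infinitely many $p$ such that
\begin{equation}\label{onesided}
0<px-a<\psi(p),\qquad 0<pf(x)-b<\psi(p)
\end{equation}
for some integers $a,b$.
\end{thm}

\begin{rmks}
\begin{enumerate}[(i)]
\item For example, take $\psi(p)=p^{-1/2}(\log\log p)^{-c}$ for large $p$. Almost every point of the curve has infinitely many prime solutions if $c\le1/2$, and only finitely many if $c>1/2$.
\item The substance of the theorem is the divergence part. To our knowledge it was not known for any non-degenerate curve. For the parabola, the convergence part is contained in work of Huang \cite{hupar}.
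\end{enumerate}
\end{rmks}

The first difficulty is to show that prime denominators receive their share of the rational points near the curve. Let $\delta$ be the permitted error in \eqref{khin}. For a single denominator $q$, van der Corput's method gives the expected count when $\delta>q^{-1/3+\ve}$, whereas we need $\delta\approx q^{-1/2}$. The results of \cite{hu15,vv} reach much smaller $\delta$, but only after summation over all $q$. We show that almost every individual denominator behaves as expected. For $\phi\in C_c^\infty(\R)$ put
$$
\Phi_\delta(y)=\sum_{n\in\Z}\phi\Big(\frac{y-n}{\delta}\Big).
$$

\begin{thm}\label{mean}
Let $I\subset I_0$ be a compact interval on which $f''\neq0$. Let $\phi\in C_c^\infty(\R)$ be real-valued, and let $\ve>0$. Then for $Q\ge1$, $Q^{-2/3}\le\delta\le1$ and every smooth real-valued $w$ supported in $I$,
$$
\sum_{Q\le q\le2Q}\left|\int w(x)\Phi_\delta(qx)\Phi_\delta(qf(x))\,dx-\delta^2\Big(\int\phi\Big)^2\int w\right|\ll\|w\|_{C^4}\,\delta^{11/10}Q^{1/2+\ve}.
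$$
The implied constant depends only on $f,I,\phi$ and $\ve$.
\end{thm}

The main terms add up to about $\delta^2Q$, so this saves a power of $Q$ whenever $\delta\ge Q^{-\theta}$ with fixed $\theta<5/9$.

The second difficulty is to control the overlaps between the approximation sets of different primes. Our method for this allows prime numerators too. On the curves of Harman and Jones it gives the following.

\begin{thm}\label{several}
Let $\tau\in\R\setminus\{0,1\}$. For almost all $x>0$ the following hold.
\begin{enumerate}[(a)]
\item There are infinitely many pairs of primes $p,r$ such that, for some integer $s$,
$$
0<px-r<\frac{(\log p)^3}{\sqrt p},\qquad 0<px^\tau-s<\frac{(\log p)^3}{\sqrt p}.
$$
\item For every $\theta<3/10$, the system \eqref{HJ} has infinitely many solutions in primes $p,r,s$.
\end{enumerate}
\end{thm}

\begin{rmks}
\begin{enumerate}[(i)]
\item Part (a) concerns the variant suggested by Baier and Ghosh. By Theorem \ref{main}, its exponent $1/2$ is best possible. We do not obtain an exact convergence criterion when a numerator is restricted.
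\item Part (b) uses the zero density theorem of Guth and Maynard \cite{gm}. Under the density hypothesis the same proof gives every $\theta<1/2$.
\end{enumerate}
\end{rmks}

The set where $f''\ne0$ is open and has full measure. For Theorems \ref{main} and \ref{several} it therefore suffices to work on a compact interval $I$ which contains no integer and on which $f''\neq0$. We fix a compact interval $I'\subset I_0$, containing $I$ in its interior, on which still $f''\ne0$. Implied constants may depend on $f$, $I$, $\ve$ and fixed cutoff functions. We write $e(y)=e^{2\pi iy}$.

\section{Proof of Theorem \ref{mean}}

We pass to the dual curve by stationary phase, as in \cite{hu15,vv}, and then pass back at a smaller scale. Repeated use of this duality goes back to Huang \cite{hu20}. The following form of stationary phase is standard; see \cite[Theorems 7.7.1 and 7.7.5]{hor}.

\begin{lemma}\label{sp}
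Let $F$ be smooth, with $F''\neq0$, on a neighbourhood of a compact interval $K$. Let $w$ be smooth and supported in $K$. Uniformly for $t\ge1$ and $y\in\R$,
$$
\int w(x)e\big(t(F(x)-yx)\big)dx=\frac{w(x_y)\,e\big(t(F(x_y)-yx_y)\pm\frac18\big)}{|tF''(x_y)|^{1/2}}+O\Big(\frac{\|w\|_{C^4}}{t^{3/2}(1+|y|)^2}\Big).
$$
Here $F'(x_y)=y$, the sign is that of $F''$, and the main term is absent if $y\notin F'(K)$.
\end{lemma}

For $y\in f'(I')$ define $x_y$ by $f'(x_y)=y$, and put $f^*(y)=f(x_y)-yx_y$. Then $(f^*)'(y)=-x_y$ and $(f^*)''(y)=-1/f''(x_y)$. For $H\geq1$ let
$$
\mathcal H=\{(j,k)\in\Z^2:\ H\le k<2H,\ j/k\in f'(I)\},\qquad\vartheta_{j,k}=kf^*(j/k).
$$

\begin{lemma}\label{spacing}
The number $\mathcal N(H)$ of pairs $(j,k),(j',k')\in\mathcal H$ with $\|\vartheta_{j,k}-\vartheta_{j',k'}\|\le H^{-6/5}$ is $O(H^{14/5+\ve})$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large and $\ve$ is small. Choose smooth $W_1,W_2\ge0$, supported in $[1/2,3]$ and $f'(I')$, and equal to $1$ on $[1,2]$ and $f'(I)$, respectively. Put $R=\lfloor H^{6/5}/2\rfloor$. The Fej\'er kernel gives
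\begin{equation}\label{fejer}
\mathcal N(H)\ll\frac1R\sum_{|r|<R}|S(r)|^2,\qquad S(r)=\sum_{j,k}W_1(k/H)W_2(j/k)e(r\vartheta_{j,k}).
\end{equation}
Clearly $S(0)\ll H^2$. Let $1\le r<R$. By Poisson summation and Lemma \ref{sp},
\begin{align*}
\sum_jW_2(j/k)e(r\vartheta_{j,k})&=k\sum_{a\in\Z}\int W_2(y)e\big(rk(f^*(y)+ay/r)\big)\,dy\\
&=\Big(\frac kr\Big)^{1/2}\sum_{a/r\in I'}W_3(a/r)e\big(krf(a/r)\big)+O\big((rk)^{-1/2}\big),
\end{align*}
where $W_3$ is a fixed bounded function. Indeed, the stationary point is $y=f'(a/r)$, and there $f^*(y)+ay/r=f(a/r)$.

The sum $\sum_kW_1(k/H)k^{1/2}e(kz)$ is always $O(H^{3/2})$, and it is $O(H^{-10})$ when $\|z\|\ge\Delta:=H^{\ve-1}$. Hence
$$
S(r)\ll H^{3/2}r^{-1/2}n(r)+H^{1/2},\qquad n(r)=\#\{a:\ a/r\in I',\ \|rf(a/r)\|<\Delta\}.
$$
We use two bounds for $n(r)$. The second derivative test gives $\sum_{a/r\in I'}e(krf(a/r))\ll(kr)^{1/2}$ for $k\ge1$. Since $\Delta\le r^{-1/3}$, the Erd\H os--Tur\'an inequality with $r^{1/3}$ frequencies yields $n(r)\ll r^{2/3}$. Moreover, by \cite[Theorem 3]{hu15}, for $1\le R_1\le R$ we have
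$$
\sum_{r\le 2R_1}n(r)\ll\Delta R_1^2+\Delta^{1/2}R_1^{3/2}\log\frac1\Delta+R_1^{1+\ve}\ll H^{2\ve}\Big(\frac{R_1^2}H+R_1\Big).
$$
Together these give
$$
\sum_{\substack{R_1\le r<2R_1\\ r<R}}|S(r)|^2\ll H^{3+2\ve}\Big(\frac{R_1^{5/3}}H+R_1^{2/3}\Big)+HR_1.
$$
Summing over dyadic $R_1$ in \eqref{fejer}, we obtain
$$
\mathcal N(H)\ll H^4R^{-1}+H^{2+2\ve}R^{2/3}+H^{3+2\ve}R^{-1/3}+H\ll H^{14/5+2\ve}.\qedhere
$$
\end{proof}

We now prove Theorem \ref{mean}. We may assume that $\ve$ is small and $\|w\|_{C^4}=1$. Since $\Phi_\delta(y)=\delta\sum_k\hat\phi(\delta k)e(ky)$, the integral belonging to $q$ equals $\delta^2$ times
\begin{equation}\label{fourier}
\sum_{j,k\in\Z}\hat\phi(-\delta j)\hat\phi(\delta k)\int w(x)e\big(q(kf(x)-jx)\big)\,dx.
\end{equation}
The term $j=k=0$ is the main term. The other terms with $k=0$, and all terms with $|k|>H_0:=Q^\ve/\delta$, contribute $O(Q^{-2})$. By complex conjugation it remains to treat $1\le k\le H_0$.

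Apply Lemma \ref{sp} with $t=qk$ and $y=j/k$. The errors contribute $O(Q^{-3/2}H_0^{1/2})$ to \eqref{fourier}. The main terms split into $O(\log 2Q)$ sums
$$
q^{-1/2}\sum_{(j,k)\in\mathcal H}c_{j,k}\,e(q\vartheta_{j,k}),\qquad H\le H_0,
$$
whose coefficients $c_{j,k}\ll H^{-1/2}$ do not depend on $q$.

Divide the circle into $\lceil Q\rceil$ equal arcs, and let $n_i$ be the number of $(j,k)\in\mathcal H$ with $\vartheta_{j,k}$ in the $i$-th arc. Majorizing the range of $q$ by a Fej\'er weight gives
$$
\sum_{Q\le q\le2Q}\Big|\sum_{\mathcal H}c_{j,k}e(q\vartheta_{j,k})\Big|^2\ll\frac QH\sum_{i,i'}\frac{n_in_{i'}}{1+\operatorname{dist}(i,i')^2}\ll\frac QH\sum_in_i^2,
$$
where $\operatorname{dist}$ is the cyclic distance. As $H^{6/5}\le Q$, we have $\sum n_i^2\le\mathcal N(H)$. By Lemma \ref{spacing} and Cauchy--Schwarz, the sum in Theorem \ref{mean} is therefore
$$
\ll\delta^2Q^{1/2}H_0^{9/10+\ve}\log 2Q.
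$$
This proves the theorem after renaming $\ve$. \qed

\section{Proof of Theorem \ref{main}, part 1: Convergence}

By monotonicity and the prime number theorem,
\begin{equation}\label{condense}
\sum_p\psi(p)^2<\infty\quad\Longleftrightarrow\quad\sum_{k\geq1}\frac{2^k\psi(2^k)^2}{k}<\infty.
\end{equation}
Suppose that these series converge. Take smooth $w\ge0$ supported in $I$, and $\phi\ge0$ equal to $1$ on $[-1,1]$. For large $k$ put $Q=2^k$ and $\delta=\max\{\psi(Q),Q^{-1/2}/k\}$. The error in Theorem \ref{mean} is then $O(\delta^2Q^{1-1/30})$, so
$$
\sum_{Q\le p\le2Q}\int w(x)\Phi_\delta(px)\Phi_\delta(pf(x))\,dx\ll_w\frac{\delta^2Q}{k}\ll\frac{2^k\psi(2^k)^2}k+\frac1{k^3}.
$$
This is summable over $k$. The Borel--Cantelli lemma for the measure $w(x)\,dx$ gives the assertion, since $w$ is arbitrary. \qed

\section{Proof of Theorem \ref{main}, part 2: Divergence}

\subsection{Outline}

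The solutions $(a,b,q)$ with $q\approx Q$ are the points of a lattice $g_x\Z^3$ in a box. In the critical case the box has volume about $\log Q$, so a typical $x$ has about $\log Q$ solutions, of which about one should have $q$ prime. Theorem \ref{mean} gives the right total number of prime solutions. It does not exclude that they all accumulate on a set of measure about $1/\log Q$.

To exclude this we sieve pairs of solutions. Upper bound sieves are a classical tool for overlap estimates \cite{pv}. Here, however, a single $x$ has far too few solutions to be sieved, so we must sieve after integrating over $x$. This requires equidistribution of $g_x$ in congruence covers of the space of lattices, with level up to a power of $Q$; compare the sieve on homogeneous spaces in \cite{ns}. We deduce this from Yang's theorem at level one by averaging over short unipotent orbits, a device familiar from \cite{ven}. Lattices with a very short vector are treated separately, as in \cite{by}.

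\subsection{Equidistribution and auxiliary lemmas}

Let $G=\mathrm{SL}_3(\R)$ and $\Gamma=\mathrm{SL}_3(\Z)$. Let $\Gamma(d)$ be the principal congruence subgroup of level $d$, whose index is at most $d^8$. Write $\mu_d$ for the invariant probability measure on $X_d=G/\Gamma(d)$, and put $X=X_1$, $\mu=\mu_1$. Set
$$
a_Q=\operatorname{diag}(Q^{1/2},Q^{1/2},Q^{-1}),\qquad u(y_1,y_2)=\begin{pmatrix}1&0&y_1\\0&1&y_2\\0&0&1\end{pmatrix},\qquad g_x=a_Q\,u(x,f(x)).
$$
Thus $g_x$ maps the vector $(-a,-b,q)$ to
$$
\big(Q^{1/2}(qx-a),\ Q^{1/2}(qf(x)-b),\ q/Q\big).
$$

Let $\varrho(g)$ be the length of a shortest non-zero vector in $g\Z^3$. Fix a sufficiently large integer $\ell$. For real $F\in C_c^\infty(X_d)$ put
$$
\mathcal S(F)=\max_{\mathcal D}\ \sup\,(1+\varrho^{-1})^\ell|\mathcal DF|,
$$
where $\mathcal D$ runs over the monomials of degree at most $\ell$ in a basis of the Lie algebra, acting on the left. We have $\mathcal S(F_1F_2)\ll\mathcal S(F_1)\mathcal S(F_2)$ and $\mathcal S(F(g\,\cdot))\ll\|g\|^{O(1)}\mathcal S(F)$, uniformly in $d$. For large $\ell$ this norm dominates the Sobolev norm used in \cite{yang}.

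We need four lemmas. The first and the last are quoted.

\begin{lemma}[{Yang \cite[Corollary 1.6]{yang}}]\label{yang}
Let $\gamma:[-\frac12,\frac12]\to\R^2$ be a smooth curve whose derivatives span $\R^2$ at every point. There is $\kappa=\kappa(\gamma)>0$ such that, for $Q\ge1$ and $F\in C_c^\infty(X)$,
$$
\int_{-1/2}^{1/2}F\big(a_Qu(\gamma(r))\Gamma\big)\,dr=\mu(F)+O_\gamma\big(Q^{-\kappa}\mathcal S(F)\big).
$$
\end{lemma}

\begin{lemma}\label{cover}
There is $\kappa>0$, depending only on $f$ and $I$, such that
$$
\int w(x)F(g_x\Gamma(d))\,dx=\mu_d(F)\int w+O\big(d^4Q^{-\kappa}\|w\|_{C^1}\mathcal S(F)\big)
$$
for all $Q,d\ge1$, all $F\in C_c^\infty(X_d)$ and all smooth $w$ supported in $I$.
\end{lemma}

\begin{lemma}\label{pairs}
Let $h\ge0$ be a continuous function of compact support on $\R^3$, and let $\mathcal C$ be a residue class modulo $d$ in $\Z^3\times\Z^3$. Then
$$
\int_{X_d}\ \sideset{}{^*}\sum_{(v,v')\in\mathcal C}h(gv)h(gv')\,d\mu_d(g)=d^{-6}\Big(\int h\Big)^2,
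$$
where the star restricts the sum to linearly independent pairs.
\end{lemma}

For squarefree $d$, let $\mathfrak g_n(d)=\prod_{p\mid d}(1-(1-1/p)^n)$. This is the proportion of $n$-tuples modulo $d$ whose product is divisible by $d$.

\begin{lemma}[{Upper bound sieve; see \cite[Fundamental Lemma 6.3]{ik}}]\label{sieve}
Let $D\ge2$ and $1\le n\le6$. There are real numbers $\xi_d$, supported on squarefree $d<D$, such that $\xi_1=1$, $|\xi_d|\le1$,
$$
\sum_{d\mid m}\xi_d\ge0\quad\text{for all }m\in\Z,\qquad\text{and}\qquad\sum_d\xi_d\,\mathfrak g_n(d)\ll(\log D)^{-n}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cover}]
We first insert a weight at level one. We claim that there are $\kappa_0>0$ and $k_0$ such that
\begin{equation}\label{weighted}
\int_{I'}w(x)\big(F(g_x\Gamma)-\mu(F)\big)dx\ll Q^{-\kappa_0}\|w\|_{C^{k_0}}\mathcal S(F)
\end{equation}
for all $w\in C^\infty(I')$ and $F\in C_c^\infty(X)$.

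Let $\mathcal B_n$ be the set of $w$ for which the left side has modulus at most $nQ^{-1/n}\mathcal S(F)$, for all $Q\ge1$ and all $F$. It is a closed, convex, symmetric subset of the Fr\'echet space $C^\infty(I')$. If $w>0$ and $\int w=1$, we reparametrize the curve by $dr=w(x)\,dx$, and Lemma \ref{yang} shows that $w$ lies in some $\mathcal B_n$. Every smooth function is a linear combination of two such densities, so the sets $\mathcal B_n$ cover $C^\infty(I')$. By Baire's theorem one of them has an interior point, and hence contains a neighbourhood of zero. This proves \eqref{weighted}.

Now let $F\in C_c^\infty(X_d)$. We may assume that $\mathcal S(F)=\|w\|_{C^1}=1$ and that $Q$ is large. Let $T\leq Q^{1/2}$ be a small power of $Q$. Choose $O(T^2)$ smooth functions $w_i\ge0$ with $\sum w_i\le1$, with equality on $I$, such that $w_i$ is supported in an interval of length $T^{-2}$ inside $I'$ and $\|w_i\|_{C^{k_0}}\ll T^{2k_0}$. Pick $x_i$ in the support of $w_i$, and define
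$$
F_i(z)=\frac1T\int_0^TF\big(u(s,sf'(x_i))z\big)\,ds,\qquad z\in X_d.
$$
For $x$ in the support of $w_i$ and $0\le s\le T$, Taylor's theorem gives
$$
g_{x+sQ^{-3/2}}=u\big(s,\ sf'(x_i)+O(T^{-1})\big)\,g_x.
$$
Shifting $x$ by $sQ^{-3/2}$, averaging over $s$ and applying Cauchy--Schwarz, we find that
\begin{equation}\label{shift}
\int w(x)\big(F(g_x\Gamma(d))-\mu_d(F)\big)dx\ll\frac1T+\Big(\sum_i\int w_i(x)E_i(g_x\Gamma)\,dx\Big)^{1/2},
\end{equation}
where
$$
E_i(g\Gamma)=\sum_{\sigma\in\Gamma/\Gamma(d)}\big|F_i(g\sigma\Gamma(d))-\mu_d(F)\big|^2.
$$
Here we used positivity to add all other points of the fibre, so that $E_i$ is a function on $X$. It is the sum of a constant and a function in $C_c^\infty(X)$ whose norm is $O(d^8T^{O(1)})$.

Matrix coefficients of smooth vectors decay polynomially in $\|g\|$, uniformly over all unitary representations of $\mathrm{SL}_3(\R)$ without invariant vectors; see \cite{oh} and \cite[Section 9]{ven}. Apply this to the functions of mean zero in $L^2(X_d)$. It gives an absolute $\kappa_1>0$ with
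$$
\mu(E_i)=[\Gamma:\Gamma(d)]\,\|F_i-\mu_d(F)\|^2_{L^2(\mu_d)}\ll d^8T^{-\kappa_1}.
$$
By \eqref{weighted}, the sum over $i$ in \eqref{shift} is $O(d^8(T^{-\kappa_1}+T^{O(1)}Q^{-\kappa_0}))$. Taking $T$ to be a sufficiently small power of $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairs}]
Replace $h(gv)h(gv')$ by an arbitrary test function of the pair $(gv,gv')$. The left side then defines a $G$-invariant measure on the set of linearly independent pairs in $\R^3$. By the mean value formula of Siegel and Rogers \cite{rog}, these measures add up to Lebesgue measure as $\mathcal C$ runs over the $d^6$ classes. The independent pairs form a single $G$-orbit, so each measure is a multiple $c_{\mathcal C}$ of Lebesgue measure, and $\sum c_{\mathcal C}=1$.

For fixed $g$, the independent pairs in $g\mathcal C$ have density $d^{-6}$ in large balls of $\R^6$. Fatou's lemma gives $c_{\mathcal C}\ge d^{-6}$ for every class. Hence equality holds for every class.
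\end{proof}

\subsection{The overlap estimate}\label{overlap}

From now on $\phi$ is a fixed smooth function with $0\le\phi\le1$ which is positive exactly on $(0,1)$. Put $\omega(y)=\phi(y-1)$. For an interval $J\subset I$ with left endpoint $x_J$, put $w_J(x)=\phi((x-x_J)/\lambda(J))$.

Let $\eta>0$ be a sufficiently small constant, depending only on $f$ and $I$. In exponents of the form $O(\eta)$ the implied constant does not depend on $\eta$. Let $\mathcal R$ be a non-empty set of powers of two in $[Q,Q^{1+\eta}]$, and let positive numbers $\delta_R$ be given with
\begin{equation}\label{range}
Q^{-\eta}\le R\delta_R^2\le Q^\eta\qquad(R\in\mathcal R).
\end{equation}
For $\nu\in\{1,2\}$ define
\begin{equation}\label{Zdef}
Z(x)=\sum_{R\in\mathcal R}\sum_p\sum_{a,b}\omega\Big(\frac pR\Big)\phi\Big(\frac{px-a}{\delta_R}\Big)\phi\Big(\frac{pf(x)-b}{\delta_R}\Big),\qquad m=\frac1{(\log Q)^{\nu}}\sum_{R\in\mathcal R}R\delta_R^2.
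\end{equation}
Here $a,b$ are integers, and $a$ is required to be prime if $\nu=2$. That case is needed only for Theorem \ref{several}.

\begin{lemma}\label{local}
Fix $c>0$ and let $Q$ be sufficiently large. Suppose that $J\subset I$ is an interval with $\lambda(J)\ge Q^{-\eta}$ and $\int w_JZ\ge c\,m\lambda(J)$. Then
$$
\lambda(\{x\in J:\ Z(x)>0\})\gg_c\min\{m,1\}\,\lambda(J).
$$
\end{lemma}

\begin{proof}
Write $w=w_J$, so that $\|w\|_{C^4}\ll Q^{4\eta}$. Put
$$
h(y)=\sum_{R\in\mathcal R}\phi\Big(\frac{y_1}{Q^{1/2}\delta_R}\Big)\phi\Big(\frac{y_2}{Q^{1/2}\delta_R}\Big)\omega\Big(\frac{Qy_3}R\Big),\qquad\tilde h(g\Gamma)=\sum_{v\in\Z^3}h(gv).
$$
Then $Z(x)$ is the part of $\tilde h(g_x\Gamma)$ coming from the vectors $v=(-a,-b,p)$ allowed in \eqref{Zdef}. We have $0\le h\le1$ and
$$
V:=\int h\asymp m(\log Q)^\nu.
$$
By \eqref{range}, $h$ is supported in a ball of radius $O(Q^\eta)$, and its derivatives of order $i$ are $O(Q^{i\eta})$.

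Let $Y=Q^{10\eta}$. Convolving the indicator function of $\{\varrho\ge1/(2Y)\}$ with a fixed bump function on $G$, we obtain a smooth $\chi:X\to[0,1]$ with bounded derivatives, equal to $1$ where $\varrho\ge1/Y$ and to $0$ where $\varrho<1/(4Y)$. On its support the sum $\tilde h$ has $O((YQ^\eta)^3)$ non-zero terms. Thus $\mathcal S(\chi\tilde h)\ll Q^{O(\eta)}$. Set $Z^*(x)=\chi(g_x\Gamma)Z(x)$.

\emph{Step 1: the cutoff loses little.} Theorem \ref{mean}, applied to each $R$, gives
$$
\int w(x)\tilde h(g_x\Gamma)\,dx=V\int w+O(Q^{O(\eta)-1/20}).
$$
Lemma \ref{cover} with $d=1$ gives
$$
\int w(x)(\chi\tilde h)(g_x\Gamma)\,dx=\mu(\chi\tilde h)\int w+O(Q^{O(\eta)-\kappa}).
$$
The first and second moment formulas of Siegel and Rogers \cite{rog} show that $\mu(\tilde h)=V$, $\mu(\{\varrho<1/Y\})\ll Y^{-3}$ and $\mu(\tilde h^2)\ll Q^{6\eta}$. By Cauchy--Schwarz, $\mu(\chi\tilde h)=V+O(Q^{-12\eta})$. Subtracting the two displays and using $Z(x)\le\tilde h(g_x\Gamma)$, we obtain
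\begin{equation}\label{loss}
\int w\,(Z-Z^*)\ll Q^{-10\eta}.
\end{equation}

\emph{Step 2: sieving pairs.} If $(-a,-b,p)$ contributes to $Z(x)$ with $x\in I$, then $a/p$ is not an integer, because $I$ has positive distance from $\Z$. So this vector is primitive. Distinct contributing vectors have positive last coordinates, and are therefore linearly independent.

Put $\Pi(v)=v_3$ if $\nu=1$, and $\Pi(v)=v_1v_3$ if $\nu=2$. Take the weights of Lemma \ref{sieve} with $D=Q^\eta$ and $n=2\nu$. Define a function on $X_d$ by
$$
\Psi_d(g\Gamma(d))=\sideset{}{^*}\sum_{d\mid\Pi(v)\Pi(v')}h(gv)h(gv').
$$
For a contributing vector, all prime factors of $\Pi(v)$ are $\gg Q$, and hence exceed $D$. Since $h^2\le h$ and $\chi^2\le\chi$, it follows that
\begin{equation}\label{square}
Z^*(x)^2\le Z^*(x)+\sum_{d<D}\xi_d\,(\chi\Psi_d)(g_x\Gamma(d)).
\end{equation}

Regard all the $\Psi_d$ as functions on the common cover $X_P$, where $P=\prod_{p<D}p$. There $\sum_d\xi_d\Psi_d\ge0$, so dropping $\chi$ can only increase the mean of this sum. Lemmas \ref{pairs} and \ref{sieve} now give
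$$
\sum_d\xi_d\,\mu_d(\chi\Psi_d)\le\sum_d\xi_d\,\mu_d(\Psi_d)=V^2\sum_d\xi_d\,\mathfrak g_{2\nu}(d)\ll\frac{V^2}{(\log Q)^{2\nu}}\ll m^2.
$$
As for $\chi\tilde h$, we have $\mathcal S(\chi\Psi_d)\ll Q^{O(\eta)}$. Integrate \eqref{square} against $w$, applying Lemma \ref{cover} to each $d$ separately. The errors add up to $O(D^5Q^{O(\eta)-\kappa})$, so
\begin{equation}\label{second}
\int w\,(Z^*)^2\le\int wZ^*+O\big(m^2\lambda(J)+Q^{-10\eta}\big).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{range} we have $m\ge Q^{-2\eta}$. Hence $Q^{-10\eta}$ is negligible compared with both $m\lambda(J)$ and $m^2\lambda(J)$. By \eqref{loss} and the hypothesis, $A:=\int wZ^*\gg_c m\lambda(J)$. Cauchy--Schwarz and \eqref{second} yield
$$
\lambda(\{x\in J:\ Z(x)>0\})\ge\frac{A^2}{A+O(m^2\lambda(J))}\gg_c\min\{m,1\}\,\lambda(J).\qedhere
$$
\end{proof}

\subsection{Completion of the proof}

Suppose that $\sum_p\psi(p)^2=\infty$. For $R=2^k$ put
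$$
\delta_R=\min\{\psi(2R),(k/R)^{1/2}\}.
$$
By \eqref{condense}, the series $\sum_kR\delta_R^2/k$ diverges. It still diverges after we discard all $k$ with $R\delta_R^2<1/k$.

Let $Q_i=2^{(1+\eta)^i}$, and let $\mathcal R_i$ be the set of remaining $R$ in $[Q_i,Q_{i+1})$. For large $i$, condition \eqref{range} holds with $Q=Q_i$. Define $Z_i$ and $m_i$ by \eqref{Zdef} with $\nu=1$, both being zero if $\mathcal R_i$ is empty. Then $\sum_i\min\{m_i,1\}=\infty$.

Let $J\subset I$ have length $Q_i^{-\eta}$. If $\mathcal R_i$ is non-empty, Theorem \ref{mean} and the prime number theorem give
$$
\int w_JZ_i=\Big(\int\phi\Big)^3\lambda(J)\sum_{R\in\mathcal R_i}\delta_R^2\sum_p\omega(p/R)+O\big(Q_i^{O(\eta)-1/20}\big)\gg m_i\lambda(J).
$$
Let $\mathcal E_i$ be the set of $x\in I$ for which \eqref{onesided} is solvable with a prime $p\in[Q_i,2Q_{i+1}]$. It contains every $x\in I$ with $Z_i(x)>0$, because $\psi$ is non-increasing. By Lemma \ref{local} there is $c_0>0$ such that
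\begin{equation}\label{ubiq}
\lambda(\mathcal E_i\cap J)\ge c_0\min\{m_i,1\}\,\lambda(J)
\end{equation}
for all large $i$ and all such $J$. Moreover, $f$ takes each value at most twice on $I$. So each prime $p$ contributes $O(p)$ intervals to $\mathcal E_i$, and $\mathcal E_i$ is a union of $O(Q_i^3)$ intervals.

Choose an integer $n$ with $\eta(1+\eta)^n\ge4$. Restrict $i$ to a residue class modulo $n$ on which $\sum\min\{m_i,1\}$ diverges. Fix a large $i_0$ in this class, and let $\mathcal F_i$ be the part of $I$ not covered by $\mathcal E_{i_0},\mathcal E_{i_0+n},\dots,\mathcal E_i$. It is a union of $O(Q_i^3)$ intervals and points. Up to a set of measure $O(Q_i^3Q_{i+n}^{-\eta})=O(Q_i^{-1})$, it is therefore a disjoint union of intervals of length $Q_{i+n}^{-\eta}$. By \eqref{ubiq},
$$
\lambda(\mathcal F_i)-\lambda(\mathcal F_{i+n})\ge c_0\min\{m_{i+n},1\}\big(\lambda(\mathcal F_i)-O(Q_i^{-1})\big).
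$$
The left sides have a finite sum, so the non-increasing sequence $\lambda(\mathcal F_i)$ must tend to zero. Thus for almost every $x\in I$ the system \eqref{onesided} is solvable with a prime $p\ge Q_{i_0}$. Since $i_0$ can be arbitrarily large, Theorem \ref{main} follows. \qed

\subsection{Comments on the proof}

The argument uses only two properties of the primes: there are enough of them in each dyadic interval, and they have a sieve majorant of small level and comparable mean. For an arbitrary set of denominators there is no substitute for \eqref{square} in our method. In particular, we do not prove the analogue of Gallagher's theorem on curves, in which $\psi$ would be an arbitrary function.

\section{Proof of Theorem \ref{several}}

Let $f(x)=x^\tau$ and $I\subset(0,\infty)$. Fix an interval $J\subset I$, and let $Q\to\infty$ through the powers of two. We define $Z$ by \eqref{Zdef} with $\mathcal R=\{Q\}$ and $\delta=\delta_Q$, where $a$ is prime in part (a), and both $a$ and $b$ are prime in part (b). It suffices to show that
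\begin{equation}\label{goal}
\lambda(\{x\in J:\ Z(x)>0\})\gg\lambda(J)\qquad\text{for }Q\ge Q_0(J),
\end{equation}
with an implied constant independent of $J$. Indeed, the limsup of these sets then occupies a fixed proportion of every subinterval of $I$. It has full measure by Lebesgue's density theorem. Below, error terms may depend on $J$.

\subsection{Two primes}

Take $\delta=\frac12Q^{-1/2}(\log Q)^3$. Substituting $x=(r+\delta y)/p$ and expanding $\Phi_\delta$, we have
$$
\int w_JZ=\delta^2\int\phi(y)\sum_{k\in\Z}\hat\phi(\delta k)\sum_{p,r}\frac{\omega(p/Q)}p\,w_J\Big(\frac{r+\delta y}p\Big)e\big(kp^{1-\tau}(r+\delta y)^\tau\big)\,dy,
$$
where $p,r\asymp Q$ are primes. By the prime number theorem, the term $k=0$ is $\gg\lambda(J)Q\delta^2/(\log Q)^2$.

For $H\le k<2H$, we fix $y$ and separate $p$ from $r$ in $w_J$ by Mellin inversion. This leaves $Q^{-1}(1+\delta H)^{-2}$ times a bilinear form with bounded coefficients and phase $e(\alpha\beta)$, where
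$$
\alpha=kp^{1-\tau}\asymp HQ^{1-\tau},\qquad\beta=(r+\delta y)^\tau\asymp Q^\tau.
$$
By the double large sieve \cite[Proposition 1]{fi}, this form is $O((HQ\,N_1N_2)^{1/2})$. Here $N_1$ counts the pairs with $|\alpha-\alpha'|\ll Q^{-\tau}$, and $N_2$ those with $|\beta-\beta'|\ll Q^{\tau-1}/H$.

Clearly $N_2\ll Q$. By \cite[Lemma 1]{fi}, the number of integers $k,k'\in[H,2H)$ and $q,q'\in[Q,2Q)$ with $|k/k'-(q'/q)^{1-\tau}|<\Delta$ is $O(HQ\log(2HQ)+\Delta H^2Q^2)$. Taking $\Delta\asymp1/(HQ)$ gives $N_1\ll HQ\log(2HQ)$.

Summing over dyadic $H$, and treating negative $k$ by conjugation, we see that the terms $k\ne0$ contribute
$$
\ll\delta Q^{1/2}(\log Q)^{1/2}=o\big(Q\delta^2/(\log Q)^2\big).
$$
Lemma \ref{local} now applies with $\nu=2$ and $m\ge1$, and gives \eqref{goal}. Finally, $\delta\le p^{-1/2}(\log p)^3$ for $Q<p<2Q$. This proves (a).

\subsection{Three primes}

Take $\delta=Q^{-\theta}$ with $0<\theta<3/10$. Then \eqref{goal} implies \eqref{HJ} with every smaller exponent. As in \cite{hj}, we combine a lower bound for the mean of $Z$, coming from zero density estimates, with a sieve bound for $Z(x)$ outside an exceptional set.

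\emph{Step 1: the mean.} We claim that
\begin{equation}\label{mean3}
\int w_JZ\gg\lambda(J)\,Q\delta^2/(\log Q)^3.
\end{equation}
Let $J'$ be the middle third of $J$, and let $T=CQ/\delta$ with a large constant $C$. With $\Lambda$ the von Mangoldt function, put
$$
\Sigma=\sum_{n_1,n_2,n_3}\Lambda(n_1)\Lambda(n_2)\Lambda(n_3)\,\omega\Big(\frac{n_3}Q\Big)w_{J'}\Big(\frac{n_1}{n_3}\Big)\omega\Big(T\log\frac{n_1^\tau n_3^{1-\tau}}{n_2}\Big).
$$
If primes $(n_1,n_2,n_3)=(r,s,p)$ contribute to $\Sigma$, then $c_1\delta\le pf(r/p)-s\le\delta/2$ for a constant $c_1>0$. Consider $x=(r+\delta y)/p$ with $c_2\le y\le2c_2$, where $c_2>0$ is small. For these $x$ we have $c_1\delta/2\le pf(x)-s\le3\delta/4$. Hence the triple contributes $\gg\omega(p/Q)\delta/Q$ to $\int w_JZ$.

Any two of the $n_i$ determine the third up to $O(1)$ choices. Proper prime powers therefore contribute $O(Q^{3/2}(\log Q)^3)=o(Q^3/T)$ to $\Sigma$. So \eqref{mean3} will follow from $\Sigma\gg\lambda(J)Q^3/T$.

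For fixed $W\in C_c^\infty((0,\infty))$ let
$$
P_W(t)=\sum_n\Lambda(n)W(n/Q)n^{it},\qquad P^0_W(t)=\int W(y/Q)y^{it}\,dy.
$$
Choose $W$ equal to $1$ on the ranges of $n_1/Q$ and $n_2/Q$. By Fourier inversion there are Schwartz functions $K_1,K_2$, independent of $Q$, with
$$
\Sigma=\frac1T\iint K_1(t/T)K_2(t')\,P_W(\tau t+t')P_W(-t)P_\omega((1-\tau)t-t')\,dt\,dt'.
$$
Replacing each $P$ by $P^0$ turns $\Sigma$ into the corresponding triple integral, which is $\asymp\lambda(J)Q^3/T$. In both expressions, the ranges $|t|>TQ^\ve$ and $|t'|>Q^\ve$ are negligible. Also $\int|P^0_W|^3\ll Q^3$. By H\"older's inequality it is enough to prove, for every fixed $W$ and small $\ve$, that
\begin{equation}\label{cube}
\int_{|t|\le T_1}|P_W(t)-P_W^0(t)|^3\,dt=o(Q^3),\qquad T_1=Q^{1+\theta+2\ve}.
\end{equation}

Let $\beta+i\gamma$ run over the non-trivial zeros of the Riemann zeta function. For $|t|\le T_1$ the explicit formula gives
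$$
P_W(t)-P^0_W(t)\ll1+\sum_{\beta+i\gamma}Q^\beta(1+|\gamma+t|)^{-4}.
$$
Since $\sum_\gamma(1+|\gamma+t|)^{-4}\ll\log Q$, H\"older's inequality bounds the integral in \eqref{cube} by
$$
O\Big((\log Q)^2\sum_{|\gamma|\le2T_1}Q^{3\beta}\Big)+o(Q^3).
$$
The zeros with $\beta\le1/2$ contribute $O(Q^{3/2}T_1(\log Q)^3)=o(Q^3)$.

For the others, let $N(\sigma,U)$ count the zeros with $\beta\ge\sigma$ and $|\gamma|\le U$. For $1/2\le\sigma\le5/6$ we use the bound $N(\sigma,U)\le U^{30(1-\sigma)/13+o(1)}$ of \cite{gm}. As $\frac{30}{13}(1+\theta+2\ve)<3$, this range saves a power of $Q$. For $\sigma\ge5/6$ we use Huxley's bound $N(\sigma,U)\ll U^{2(1-\sigma)}(\log U)^{O(1)}$ from \cite{hux}. The Vinogradov--Korobov zero-free region gives $1-\beta\gg(\log Q)^{-3/4}$, so this range saves every power of $\log Q$. This proves \eqref{cube}, and hence \eqref{mean3}.

\emph{Step 2: the sieve.} Form $g_x$ with the parameter $(Q/\delta)^{2/3}$ in place of $Q$. Put
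$$
B=(Q\delta^2)^{1/3},\qquad h(y)=\phi(y_1/B)\phi(y_2/B)\omega(y_3/B),\qquad V=\int h\asymp Q\delta^2.
$$
Again $Z(x)$ is a part of the sum $\tilde h(g_x\Gamma)$. Let $Y$, $\chi$ and $D$ be as in Section \ref{overlap}, with $\eta$ small also in terms of $\theta$.

Suppose that $\chi(g_x\Gamma)\neq0$. By Minkowski's second theorem, $g_x\Z^3$ has a basis of vectors of length $O(Y^2)$. Comparing a Riemann sum with its integral, we get
\begin{equation}\label{riemann}
\sum_{v\equiv v_0\ (\mathrm{mod}\ d)}h(g_xv)=\frac V{d^3}\Big(1+O\Big(\frac{dY^2}B\Big)\Big)\qquad(d<D,\ v_0\in\Z^3).
\end{equation}
Apply Lemma \ref{sieve} with $n=3$ to the product $v_1v_2v_3$. For these $x$ it gives
\begin{equation}\label{pointwise}
Z(x)\ll V(\log Q)^{-3}+VD^2Y^2/B\ll V(\log Q)^{-3}.
\end{equation}

It remains to discard the other $x$. Theorem \ref{mean} gives
$$
\int w_J(x)\tilde h(g_x\Gamma)\,dx=V\int w_J+O(VQ^{-\eta}).
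$$
Lemma \ref{cover} gives $\int w_J(x)\chi(g_x\Gamma)\,dx=\int w_J+O(Q^{-\eta})$. By \eqref{riemann} with $d=1$, the last display therefore also holds with $\chi\tilde h$ in place of $\tilde h$. Subtracting, we find that
$$
\int w_J(x)\big(1-\chi(g_x\Gamma)\big)Z(x)\,dx\ll VQ^{-\eta}.
$$
Thus \eqref{mean3} remains true with $\chi(g_x\Gamma)Z(x)$ in place of $Z(x)$. Together with \eqref{pointwise} this yields \eqref{goal}, and proves (b). \qed

\begin{thebibliography}{99}

\bibitem{bg} S.~Baier and A.~Ghosh. Diophantine approximation on lines with prime constraints. {\em Q. J. Math.}, 66(1):1--12, 2015. arXiv:1309.5296.

\bibitem{bg2} S.~Baier and A.~Ghosh. Restricted simultaneous Diophantine approximation. {\em Mathematika}, 63(1):34--52, 2017.

\bibitem{ber} V.~Beresnevich. Rational points near manifolds and metric Diophantine approximation. {\em Ann. of Math. (2)}, 175:187--235, 2012.

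\bibitem{bdv} V.~Beresnevich, D.~Dickinson, and S.~Velani. Diophantine approximation on planar curves and the distribution of rational points. {\em Ann. of Math. (2)}, 166:367--426, 2007.

\bibitem{by} V.~Beresnevich and L.~Yang. Khintchine's theorem and Diophantine approximation on manifolds. {\em Acta Math.}, 231:1--30, 2023.

\bibitem{fi} \'E.~Fouvry and H.~Iwaniec. Exponential sums with monomials. {\em J. Number Theory}, 33:311--333, 1989.

\bibitem{gal} P.~X. Gallagher. Metric simultaneous diophantine approximation II. {\em Mathematika}, 12:123--127, 1965.

\bibitem{gm} L.~Guth and J.~Maynard. New large value estimates for Dirichlet polynomials. arXiv:2405.20552.

\bibitem{har} G.~Harman. Metric Diophantine approximation with two restricted variables III. Two prime numbers. {\em J. Number Theory}, 29:364--375, 1988.

\bibitem{hj} G.~Harman and H.~Jones. Metrical theorems on restricted Diophantine approximations to points on a curve. {\em J. Number Theory}, 97:45--57, 2002.

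\bibitem{hor} L.~H\"ormander. {\em The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{hu15} J.-J. Huang. Rational points near planar curves and Diophantine approximation. {\em Adv. Math.}, 274:490--515, 2015.

\bibitem{hu20} J.-J. Huang. The density of rational points near hypersurfaces. {\em Duke Math. J.}, 169:2045--2077, 2020.

\bibitem{hupar} J.-J. Huang. Diophantine approximation on the parabola with non-monotonic approximation functions. {\em Math. Proc. Cambridge Philos. Soc.}, 168:535--542, 2020.

\bibitem{hux} M.~N. Huxley. On the difference between consecutive primes. {\em Invent. Math.}, 15:164--170, 1972.

\bibitem{ik} H.~Iwaniec and E.~Kowalski. {\em Analytic number theory}. American Mathematical Society, 2004.

\bibitem{jones} H.~Jones. Khintchin's theorem in $k$ dimensions with prime numerator and denominator. {\em Acta Arith.}, 99:205--225, 2001.

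\bibitem{ns} A.~Nevo and P.~Sarnak. Prime and almost prime integral points on principal homogeneous spaces. {\em Acta Math.}, 205:361--402, 2010.

\bibitem{oh} H.~Oh. Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants. {\em Duke Math. J.}, 113:133--192, 2002.

\bibitem{pv} A.~D. Pollington and R.~C. Vaughan. The $k$-dimensional Duffin and Schaeffer conjecture. {\em Mathematika}, 37:190--200, 1990.

\bibitem{rog} C.~A. Rogers. Mean values over the space of lattices. {\em Acta Math.}, 94:249--287, 1955.

\bibitem{sch} W.~M. Schmidt. Metrische S\"atze \"uber simultane Approximation abh\"angiger Gr\"ossen. {\em Monatsh. Math.}, 68:154--166, 1964.

\bibitem{vv} R.~C. Vaughan and S.~Velani. Diophantine approximation on planar curves: the convergence theory. {\em Invent. Math.}, 166:103--124, 2006.

\bibitem{ven} A.~Venkatesh. Sparse equidistribution problems, period bounds and subconvexity. {\em Ann. of Math. (2)}, 172:989--1094, 2010.

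\bibitem{yang} L.~Yang. Effective version of Ratner's equidistribution theorem for $\mathrm{SL}(3,\R)$. {\em Ann. of Math. (2)}, 202, 2025. Numbering as in arXiv:2208.02525.

\end{thebibliography}
\end{document}
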